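\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=70pt]{geometry}
\usepackage{amssymb,amsthm,mathtools}

\newcommand{\CO}{\mathcal O}
\newcommand{\CI}{\mathcal I}
\newcommand{\CH}{\mathcal H}
\newcommand{\FM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tor}{\operatorname{Tor}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Koszul-Tate resolutions and Hall trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

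\begin{abstract}
Over any commutative ring $\CO$, we turn a free resolution of $\CO/\CI$ into an explicit Koszul-Tate resolution generated by Hall trees. For every sequence of Betti numbers, its number of generators is optimal in every degree. A relative version requires only finitely many homology computations for every ideal of every quotient of a regular ring, even in infinite projective dimension. This does not extend to all Noetherian rings: we construct a one-dimensional Noetherian local ring and a principal ideal whose quotient has no free resolution defined over a finitely generated subring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
Let $\CI$ be a proper ideal of a commutative ring $\CO$. Two kinds of resolutions of $\CO/\CI$ will concern us.
\begin{enumerate}
\item[i.] A \emph{free resolution} is an exact sequence, with all $\FM_i$ free,
\begin{equation}\label{eq:res}
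\cdots\xrightarrow{\ d\ }\FM_2\xrightarrow{\ d\ }\FM_1\xrightarrow{\ d\ }\FM_0=\CO\longrightarrow\CO/\CI\longrightarrow0 .
\end{equation}
\item[ii.] A \emph{Koszul-Tate resolution} is a free resolution which is a free graded commutative $\CO$-algebra on generators of positive degrees, and whose differential is a derivation.
\end{enumerate}
The method of Tate \cite{Tate} produces the second kind by computing a homology module in each degree, and in general it never stops. Hancharuk, Laurent-Gengoux and Strobl \cite{HLS} asked whether finitely many such computations can suffice. In characteristic zero, they attached to \eqref{eq:res} an \emph{arborescent} Koszul-Tate resolution, generated by rooted trees with leaves decorated by $\FM$. This answers their question when \eqref{eq:res} has finite length and finite ranks.

Two limitations remain. The arborescent resolution has many superfluous generators. Moreover, over a singular ring \eqref{eq:res} is usually infinite, and then so is the number of computations.

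\begin{question}\label{q}
How few generators can a Koszul-Tate resolution built from \eqref{eq:res} have? Do finitely many homology computations suffice for every ideal of every Noetherian ring?
\end{question}

\noindent
We answer both parts, in all characteristics.
\begin{enumerate}
\item Over any ring, one can keep only certain binary trees, the \emph{Hall trees}, and the differential is then at most quadratic (Theorem \ref{thm:main}). If $b_i$ is the rank of $\FM_i$, the number $\ell_n$ of generators of degree $n$ is given by
\begin{equation}\label{eq:count}
\prod_{n\text{ odd}}(1-t^{n+1})^{\ell_n}\prod_{n\text{ even}}(1+t^{n+1})^{-\ell_n}=1-\sum_{i\geq1}b_it^{i+1}.
\end{equation}
Every sequence of Betti numbers $(b_i)$ is realized by an ideal for which no Koszul-Tate resolution has fewer generators in any degree (Theorem \ref{thm:optimal}).
\item Finitely many computations suffice for \emph{every} ideal of every quotient of a regular Noetherian ring (Theorem \ref{thm:finite}). This covers algebras essentially of finite type over a field or over $\Z$, complete local rings, and local rings of analytic spaces, whatever their singularities. The resulting formulas also apply over excellent henselian local rings (Proposition \ref{prop:hensel}). In the local case, linear algebra over the residue field then yields the minimal Koszul-Tate resolution (Proposition \ref{prop:minimal}).
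\item For general Noetherian rings the answer is negative. There is a principal ideal in a one-dimensional henselian local ring for which no free resolution of $\CO/\CI$ can be written using finitely many elements of $\CO$ and ring operations (Theorem \ref{thm:counter}).
\end{enumerate}

The idea of collecting all choices in one map $\psi$ from trees to $\FM$ comes from \cite{HLS}. Arborescent resolutions have since been reformulated in \cite{IMP} and applied in \cite{IMP,HL}. Our trees are a graded variant of Hall's basis of a free Lie ring \cite{Hall}, and our use of leading terms follows Anick's resolution and algebraic Morse theory \cite{Anick,Sko}. The count \eqref{eq:count} is the one suggested, in characteristic zero, by Quillen's bar-cobar constructions \cite{Quillen}. For Golod rings it is known to count the generators of the minimal Koszul-Tate resolution \cite{AvrGolod,Avr}. What we add on this point is an explicit construction with integer coefficients, valid for all ideals.

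For \emph{module} resolutions over quotients of regular rings, descriptions by finite data are due to Iyengar \cite{Iyengar}, Burke \cite{Burke}, and Briggs, Cameron, Letz and Pollitz \cite{BCLP}. Item (2) is their counterpart for free commutative algebras. The ring in item (3) is built in the manner of Ferrand and Raynaud \cite{FR}. We know of no earlier example with the stated property.

Section \ref{sec:hall} contains the construction, Section \ref{sec:size} proves its optimality, and Section \ref{sec:example} gives an example. Section \ref{sec:complexity} treats the second part of Question \ref{q}. Appendix \ref{app} deals with minimal resolutions. We first fix some conventions.

\begin{convention}
Rings are commutative and unital, and need not contain a field. A local ring $(\CO,\fm,k)$ is understood to be Noetherian. As in \cite{HLS}, a \emph{linear problem} consists either in finding generators for the kernel of a map of free modules, or in lifting a map from a free module through a surjection.
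\end{convention}

\begin{convention}
For a set $X$ graded in positive degrees, $S(X)=S_\CO(X)$ is the tensor product of the polynomial $\CO$-algebra on the even elements and the exterior $\CO$-algebra on the odd ones. The \emph{length} of a monomial is its number of factors. The \emph{structure constants} of an $\CO$-linear derivation $\delta$ are the coefficients of the elements $\delta x$, $x\in X$, in the basis of monomials. Over a local ring, a Koszul-Tate resolution $(S(X),\delta)$ is \emph{minimal} if the monomials of length one in each $\delta x$ have coefficients in $\fm$.
\end{convention}

\section{The Hall resolution of a free resolution $(\FM,d)$}\label{sec:hall}

\noindent
Fix a free resolution \eqref{eq:res} and a basis of each $\FM_i$, $i\geq1$. The ranks may be infinite. In Section \ref{sec:algebra} we define the algebra and pair off its monomials. In Section \ref{sec:derivation} we construct a derivation whose leading terms realize this pairing, and in Section \ref{sec:square} we make it square to zero.

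\subsection{The graded algebra of Hall trees}\label{sec:algebra}

The chosen basis elements are called \emph{letters}, and those of $\FM_i$ have degree $i$. A \emph{tree} is either a letter or an ordered pair $[u,v]$ of trees, of degree
\[
|[u,v]|=|u|+|v|+1 .
\]
Choose a well-order on trees such that $|u|<|v|$ implies $u<v$. We write
\[
u\lhd v\qquad\text{if } u<v,\ \text{ or if } u=v \text{ and } |u| \text{ is even.}
\]
Thus $u\lhd v$ fails exactly when $v<u$, or when $u=v$ has odd degree.

\begin{definition}
Every letter is a \emph{Hall tree}. A tree $[u,v]$ is a Hall tree if
\begin{enumerate}
\item $u$ and $v$ are Hall trees and $u\lhd v$, and
\item either $v$ is a letter, or $v=[v',v'']$ and $u\lhd v'$ fails.
\end{enumerate}
We denote the set of Hall trees by $\CH$.
\end{definition}

The algebra $S=S(\CH)$ has a basis of monomials $x_1\cdots x_r$ with $x_1\lhd\dots\lhd x_r$, and we always write monomials in this way. Such a monomial is called
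\begin{itemize}
\item \emph{critical} if it is $1$ or a letter;
\item \emph{upper} if $x_r=[u,v]$ and either $r=1$ or $x_{r-1}\lhd u$;
\item \emph{lower} if $r\geq2$ and $[x_{r-1},x_r]\in\CH$.
\end{itemize}
The critical monomials span $\FM=\bigoplus_{i\geq0}\FM_i$. Let $U$ be the span of the upper monomials.

\begin{lemma}\label{lem:matching}
Each monomial is of exactly one of these three types. The map
\[
\rho\colon x_1\cdots x_{r-1}[u,v]\longmapsto x_1\cdots x_{r-1}\,u\,v
\]
is a bijection from the upper monomials of degree $n+1$ to the lower monomials of degree $n$.
\end{lemma}

\begin{proof}
The first claim is clear for $r\leq1$. For $r\geq2$, the tree $[x_{r-1},x_r]$ satisfies condition (1), and it violates condition (2) exactly when the monomial is upper. If $x_1\cdots x_r$ is lower, then $x_1\cdots x_{r-2}[x_{r-1},x_r]$ is an upper monomial, and this operation is inverse to $\rho$.
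\end{proof}

For monomials $m,m'$ of the same degree, write $m\prec m'$ if $m$ is shorter than $m'$, or if the lengths agree and $m$ comes first lexicographically. The latter means that the smallest tree with different exponents in $m$ and $m'$ has the larger exponent in $m$. In a fixed degree the length is bounded, so $\prec$ is a well-order.

\subsection{Division and the derivation $\delta_\psi$}\label{sec:derivation}

\begin{definition}
A derivation $\delta$ of degree $-1$ is \emph{triangular} at a letter $a$ if $\delta a=da$. It is triangular at $[u,v]\in\CH$ if $\delta[u,v]-uv$ is a linear combination of monomials of length one and of monomials $yz$ of length two with $y<u$.
\end{definition}

\begin{lemma}\label{lem:division}
Suppose that $\delta$ is defined and triangular at all Hall trees of degree at most $n+1$.
\begin{enumerate}
\item If $m$ is an upper monomial of degree $n+1$, then $\delta m$ is $\pm\rho(m)$ plus a linear combination of monomials $\prec\rho(m)$.
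\item Every $f\in S_n$ has a unique expression
\begin{equation}\label{eq:division}
f=\pi(f)+\upsilon(f)+\delta h(f),\qquad \pi(f)\in\FM_n,\quad\upsilon(f)\in U_n,\quad h(f)\in U_{n+1}.
\end{equation}
\item If $m$ occurs in $h(f)$, then $\rho(m)\preceq m'$ for some monomial $m'$ occurring in $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $m=pw$, with $p=x_1\cdots x_{r-1}$ and $w=[u,v]$. Then $\delta m=\pm p\,\delta w+(\delta p)\,w$. All terms have length at most $r+1$, the length of $\rho(m)=puv$, so only those of length $r+1$ need attention.

Apart from $puv$, those of $p\,\delta w$ are multiples of $pyz$ with $y\leq z$ and $y<u$. Those of $(\delta p)w$ arise by replacing a factor $x_i$ of $p$ by a product $yz$, where $y\leq z$ have smaller degree than $x_i$. Here $y<x_i\leq u$. In both cases, $y$ has a larger exponent than in $puv$, and the exponents of smaller trees are unchanged. These terms are therefore $\prec\rho(m)$.

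(2) and (3). Let $\rho(m)$ be the largest lower monomial in $f$. By (1), subtracting a multiple of $\delta m$ removes it and introduces only smaller monomials. Since $\prec$ is well-founded, no lower monomial is left after finitely many such steps. This gives \eqref{eq:division} and (3).

For uniqueness, let $0\neq g\in U_{n+1}$, and choose $m$ occurring in $g$ with $\rho(m)$ largest. By (1), the coefficient of $\rho(m)$ in $\delta g$ is that of $m$ in $g$, up to sign. Hence $\delta g\notin\FM_n\oplus U_n$.
\end{proof}

\begin{construction}\label{con}
Let $\psi$ assign an element of $\FM_{|w|-1}$ to each Hall tree $w$ which is not a letter. Define a derivation $\delta=\delta_\psi$ of $S$ by recursion on the degree:
\begin{equation}\label{eq:delta}
\delta a=da\quad\text{for letters},\qquad\qquad\delta[u,v]=uv-h\big(\delta(uv)\big)-\psi[u,v].
\end{equation}
\end{construction}

If $[u,v]$ has degree $n$, then $\delta(uv)$ has degree $n-2$. The right-hand side is thus defined once $\delta$ is triangular in degrees less than $n$. The next lemma allows the recursion to continue.

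\begin{lemma}
The derivation defined by \eqref{eq:delta} is triangular at $[u,v]$.
\end{lemma}

\begin{proof}
The monomials of $\delta(uv)=(\delta u)v\pm u\,\delta v$ have length at most three. We claim that those of length three have a factor smaller than $u$. For $(\delta u)v$ this holds for degree reasons. A term of length three in $u\,\delta v$ requires $v=[v',v'']$, and is a multiple of $uyz$ with $y\leq v'$. Since $u\lhd v'$ fails, either $y<u$, or $y=v'=u$ has odd degree and $uyz=0$. This proves the claim.

By Lemma \ref{lem:division}(3), a monomial $m$ of $h(\delta(uv))$ has length at most two. If its length is two, the first factor of $\rho(m)$ is smaller than $u$ by the claim. This is also the first factor of $m$.
\end{proof}

\begin{remark}\label{rem:universal}
So far we have used neither exactness nor the relation $d^2=0$, and all leading coefficients are $\pm1$. The construction can therefore be run over $\Z$ with indeterminates as the entries of $d$ and $\psi$. By the uniqueness in \eqref{eq:division}, it commutes with every change of rings. Hence the matrices of $\delta_\psi$, $h$ and $\pi$ consist of \emph{universal integer polynomials} in the entries of $d$ and $\psi$.
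\end{remark}

\subsection{The condition $\delta_\psi^2=0$ and the Hall resolution}\label{sec:square}

\begin{proposition}\label{prop:square}
Suppose that $\delta^2$ vanishes on Hall trees of degree less than $n$, and let $w=[u,v]\in\CH$ have degree $n$. Then $o(w):=\pi(\delta(uv))\in\FM_{n-2}$ is a $d$-cycle, and
\[
\delta^2w=o(w)-d\psi(w).
\]
\end{proposition}

\begin{proof}
As $\delta^2$ is a derivation, it vanishes on $S_{n-1}$. Put $f=\delta(uv)$ and apply $\delta$ to \eqref{eq:division}. Since $uv$ and $h(f)$ have degree $n-1$, we obtain $0=d\,o(w)+\delta\upsilon(f)$. Uniqueness in degree $n-3$ gives $d\,o(w)=0$ and $\upsilon(f)=0$. Therefore $\delta^2w=f-\delta h(f)-d\psi(w)=o(w)-d\psi(w)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\CO$ be any commutative ring and $(\FM,d)$ a free resolution of $\CO/\CI$.
\begin{enumerate}
\item There is a map $\psi$ with $\delta_\psi^2=0$. If $\FM$ has length $N\geq1$, it is found by solving at most $N-1$ linear problems.
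\item For every such $\psi$, the pair $(S(\CH),\delta_\psi)$ is a Koszul-Tate resolution of $\CO/\CI$. Its differential is at most quadratic on generators, and $\mathrm{id}-\pi=\delta_\psi h+h\delta_\psi$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We proceed by induction on $n=|w|\geq3$. The cycle $o(w)$ depends only on values of $\psi$ in smaller degrees. It has positive degree, so we can solve
\begin{equation}\label{eq:psi}
d\psi(w)=o(w).
\end{equation}
This is one lifting problem for each $n$. If $\FM$ has length $N$, then $\psi(w)=0$ for $n>N+1$.

(2) By Lemma \ref{lem:division}, $S$ is the direct sum of the subcomplexes $\FM$ and $U\oplus\delta U$, and $\delta\colon U\to\delta U$ is bijective. So $S$ has the homology of $\FM$. Applying $\delta$ to \eqref{eq:division} shows that $h(\delta f)=\upsilon(f)$, which gives the last formula.
\end{proof}

\begin{definition}
A resolution as in Theorem \ref{thm:main} is called a \emph{Hall resolution} of $(\FM,d)$.
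\end{definition}

\section{The number of generators}\label{sec:size}

\noindent
In this section the ranks $b_i$ of the $\FM_i$ are finite, and $\ell_n$ is the number of Hall trees of degree $n$.

\begin{proposition}
The numbers $\ell_n$ satisfy \eqref{eq:count}, which determines them.
\end{proposition}

\begin{proof}
The left-hand side is the sum of $(-1)^rt^{|m|+r}$ over all monomials $m$, where $r$ is the length of $m$. The contributions of $m$ and $\rho(m)$ cancel, so only critical monomials remain. The coefficient of $t^{n+1}$ determines $\ell_n$ from $\ell_1,\dots,\ell_{n-1}$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Over a local ring, a Hall resolution is minimal if $d$ and $\psi$ have entries in $\fm$.
\end{lemma}

\begin{proof}
By Remark \ref{rem:universal}, reduction modulo $\fm$ gives the derivation attached to $d=0$ and $\psi=0$. We show by induction on the degree that this derivation raises length by exactly one. If it does so in degrees less than $|[u,v]|$, then $\delta(uv)$ is cubic and $h(\delta(uv))$ is quadratic. So $\delta[u,v]$ is quadratic.
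\end{proof}

Let $\CO$ be regular local, $\CI\subset\fm^2$ and $\FM$ minimal. Recall that $\CO/\CI$ is \emph{Golod} if
\begin{equation}\label{eq:golod}
\sum_{n\geq0}\dim_k\Tor^{\CO/\CI}_n(k,k)\,t^n=\frac{(1+t)^{\dim\CO}}{1-\sum_{i\geq1}b_it^{i+1}} .
\end{equation}

\begin{theorem}\label{thm:optimal}
Let $\CO$ be local and $(\FM,d)$ the minimal free resolution of $\CO/\CI$.
\begin{enumerate}
\item Put $\CO'=\CO[s]_{(\fm,s)}$ and $\CI'=s\CI\CO'$. Then $\CO'/\CI'$ has the same Betti numbers $b_i$. Each of its Koszul-Tate resolutions has at least $\ell_n$ generators of degree $n$, for all $n$.
\item If $\CO$ is regular and $\CI\subset\fm^2$, a Hall resolution of $(\FM,d)$ is minimal if and only if $\CO/\CI$ is Golod.
\end{enumerate}
\end{theorem}

By (1), no bound depending only on the Betti numbers can improve on $\ell_n$. Multiplying an ideal by $s$ is a classical way to produce Golod rings, which goes back to Shamash \cite{Shamash}.

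\begin{proof}
(1) Extend scalars to $\CO[s]$ and multiply $d\colon\FM_1\to\FM_0$ by $s$. This gives a free resolution of $\CO[s]/s\CI\CO[s]$, which is minimal over $\CO'$. Give weight $0$ to $\CO$, weight $1$ to $s$, and weight $j$ to a tree with $j$ leaves. The new differential preserves weights. Inductively, so do $\delta$, $h$ and $\pi$, and we can solve \eqref{eq:psi} with $\psi(w)$ of the same weight as $w$. This weight is at least two, so $s$ divides $\psi(w)$. By Lemma \ref{lem:criterion}, this Hall resolution is minimal over $\CO'$. The claim follows from Lemma \ref{lem:retract}.

(2) A minimal Koszul-Tate resolution exists; let $\ell'_n$ count its generators of degree $n$. By \cite[\S7.1 and Theorem 7.2.6]{Avr}, the left-hand side of \eqref{eq:golod} equals $(1+t)^{\dim\CO}$ divided by the product in \eqref{eq:count} formed with the $\ell'_n$. So $\CO/\CI$ is Golod if and only if $\ell_n=\ell'_n$ for all $n$. By Lemma \ref{lem:retract}, this holds if and only if the Hall resolution is minimal.
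\end{proof}

\section{An example of a Hall resolution}\label{sec:example}

\noindent
Let $\CO=\Z[x,y]$ and $\CI=(x^2,xy,y^2)$. Take letters $a<b<c$ of degree one and $p<q$ of degree two, with
\[
da=x^2,\quad db=xy,\quad dc=y^2,\quad dp=xb-ya,\quad dq=xc-yb .
\]
There is a single linear problem, with solution
\[
\psi[a,b]=xp,\qquad\psi[a,c]=yp+xq,\qquad\psi[b,c]=yq .
\]
Everything else follows from \eqref{eq:delta}. For instance,
\begin{align*}
\delta[a,b]&=ab-xp,\\
\delta[a,q]&=aq+x[a,c]-y[a,b],\\
\delta[b,[a,c]]&=b\,[a,c]+a\,[b,c]-y[b,p]-x[b,q]-y[a,q].
\end{align*}
Over any field, this resolution is minimal at the origin by Lemma \ref{lem:criterion}. The same ideal is treated in \cite[Section 4.1]{HLS}. The numbers of generators compare as follows.
\[
\begin{array}{l|rrrrrrrr}
\text{degree}&1&2&3&4&5&6&7&8\\ \hline
\text{arborescent resolution}&3&2&3&7&18&47&126&352\\
\text{Hall resolution}&3&2&3&6&11&18&30&56
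\end{array}
\]

\section{Complexity in infinite projective dimension}\label{sec:complexity}

\noindent
Finitely many linear problems with finite matrices produce finitely many elements of $\CO$. This motivates the following notion.

\begin{definition}
A Koszul-Tate resolution with finitely many generators in each degree is \emph{finitely determined} by $c=(c_1,\dots,c_\nu)\in\CO^\nu$ if an algorithm with no access to $\CO$ lists its generators degree by degree and returns its structure constants as integer polynomials in $c$.
\end{definition}

\subsection{Quotients of regular rings}

Let $P\to\CO$ be a surjection of rings. Let $G$ be a free resolution of $\CO/\CI$ over $P$, with a basis. Suppose that part of this basis spans a subcomplex $F$ which resolves $\CO$, with $F_0=G_0=P$. Let $\CH_G$ be the set of Hall trees of $G$. Those whose letters all lie in $F$ form the set $\CH_F$ of Hall trees of $F$. Put $X=\CH_G\setminus\CH_F$.

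\begin{proposition}\label{prop:relative}
Equation \eqref{eq:psi} for $G$ can be solved so that $\psi(w)\in F$ whenever $w\in\CH_F$. For any such $\psi$, delete from $\delta_\psi$ all monomials with a factor in $\CH_F$ and map the coefficients to $\CO$. The result makes $S_\CO(X)$ a Koszul-Tate resolution of $\CO/\CI$ over $\CO$.
\end{proposition}

\begin{proof}
A monomial in $\CH_F$ has the same type for $F$ as for $G$. So if $\psi$ maps the trees of $\CH_F$ of degree less than $n$ to $F$, then uniqueness in \eqref{eq:division} shows that $h(\delta(uv))$ and $o(w)$ are the same for $F$ and for $G$, for each $w=[u,v]\in\CH_F$ of degree $n$. We can then solve \eqref{eq:psi} in $F$. By Theorem \ref{thm:main}, $A=S_P(\CH_F)$ resolves $\CO$, and it is a differential subalgebra of the resolution $S_P(\CH_G)$ of $\CO/\CI$.

The complex in the statement is $\CO\otimes_AS_P(\CH_G)$. Filter both sides of the projection
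\[
S_P(\CH_G)=A\otimes_PS_P(X)\longrightarrow\CO\otimes_PS_P(X)
\]
by the degree of the second factor. These filtrations are finite in each degree. The differential of an element of $1\otimes S_P(X)_j$ has total degree $j-1$, so it lies in the previous step. On the $j$-th graded piece, the projection is therefore the quasi-isomorphism $A\to\CO$ tensored with the free module $S_P(X)_j$. Hence the projection is a quasi-isomorphism.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $P\to\CO$ be a surjection whose kernel has a finite resolution by finitely generated projective $P$-modules, and suppose that $\CI$ has one too. Then $\CO/\CI$ has a finitely determined Koszul-Tate resolution over $\CO$. The constants $c$ are found by solving finitely many linear problems over $P$.

In particular, this holds for every proper ideal of every quotient of a regular Noetherian ring.
\end{theorem}

The case $P=\CO$ is the setting of \cite{HLS}, namely projective resolutions of finite length and finite ranks.

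\begin{proof}
Starting from the bottom, add contractible complexes of projective modules to the given resolutions so as to make their terms free. We obtain resolutions $F$ of $\CO$ and $E$ of $\CI$ by free $P$-modules of finite rank, with $F_0=P$, which have the following form for some $N\geq1$. For $i\geq N$ we have $F_i=F_N$, and the maps $d_{N+1},d_{N+2},\dots$ are $\theta_F,1-\theta_F,\theta_F,\dots$ for an idempotent matrix $\theta_F$. The same holds for $E$, with an idempotent $\theta_E$. In either complex, every cycle $z$ of degree $i\geq N$ satisfies $d_{i+1}z=z$.

Lift the inclusion $\CI\to\CO$ to maps $\varphi_i\colon E_i\to F_i$ for $i\leq N$. Replace $\varphi_N$ by $\varphi_N(1-\theta_E)$ and put $\varphi_i=0$ for $i>N$. This is a chain map, and its cone
\[
G_i=F_i\oplus E_{i-1},\qquad d(f,g)=(df+\varphi g,\,-dg),
\]
resolves $\CO/\CI$ and contains $F$. If $(f,g)$ is a cycle of degree at least $N+1$, then $g$ is a cycle, $\varphi g=0$, and $f$ is a cycle. Hence $(f,g)=d(f,-g)$.

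Now apply Proposition \ref{prop:relative}. For the finitely many trees of degree at most $N+2$, solve \eqref{eq:psi}. For every other tree, write $o(w)=(f,g)$ and put $\psi(w)=(f,-g)$, which lies in $F$ if $o(w)$ does. Let $c$ list the images in $\CO$ of the entries of $d$ and of the chosen values of $\psi$. This list is finite, and it determines the resolution by Remark \ref{rem:universal}.

Finally, a finitely generated module over a regular Noetherian ring has finite projective dimension. Indeed, the open sets on which its successive syzygies are projective increase and cover the quasi-compact spectrum.
\end{proof}

\begin{example}
Let $P=\Z[x,y]$, $\CO=P/(x^2)$ and $\CI=(xy,y^2)$. As a module, $\CI$ is isomorphic to $(x,y)\CO$, which has infinite projective dimension. Take for $G$ the resolution of Section \ref{sec:example}, and for $F$ the span of $1$ and $a$. Setting the generator $a$ equal to zero in the Hall resolution, and keeping all other trees, gives a Koszul-Tate resolution over $\CO$.
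\end{example}

\subsection{Henselian rings}

We use Popescu's theorem \cite{Popescu}: a flat homomorphism of Noetherian rings with geometrically regular fibres is a filtered colimit of smooth ones.

\begin{proposition}\label{prop:hensel}
Let $\CO$ be a henselian local ring with geometrically regular formal fibres, for instance an excellent one. Then $\CO/\CI$ has a finitely determined Koszul-Tate resolution for every proper ideal $\CI$.
\end{proposition}

\begin{proof}
By Cohen's structure theorem, Theorem \ref{thm:finite} applies to $\CI\widehat\CO\subset\widehat\CO$. The resulting resolution is $T\otimes_A\widehat\CO$, where $T$ is a differential algebra over $A=\Z[c]\subset\widehat\CO$. Since $A$ is finitely presented, its inclusion factors as $A\to C\to\widehat\CO$ with $C$ smooth over $\CO$. Going further in the colimit, we may assume that $H_0(T\otimes_AC)=C/\CI C$.

Let $\widehat C$ be the completion of $C$ at the kernel of $C\to k$. It is a power series ring over $\widehat\CO$, and the kernel of $\widehat C\to\widehat\CO$ is generated by a regular sequence. Modulo this sequence, $T\otimes_A\widehat C$ is exact in positive degrees. By the long exact homology sequence and Nakayama's lemma, so is $T\otimes_A\widehat C$ itself. If $\FM$ is a free resolution of $\CO/\CI$ over $\CO$, then $T\otimes_A\widehat C$ and $\FM\otimes_\CO\widehat C$ both resolve $\widehat C/\CI\widehat C$. They are thus homotopy equivalent.

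Since $\CO$ is henselian and $C$ is smooth, $C\to k$ lifts to an $\CO$-algebra map $\beta\colon C\to\CO$. Let $T_\beta$ be the base change of $T$ along $A\to C\xrightarrow{\beta}\CO$. Applying the completion $\widehat C\to\widehat\CO$ of $\beta$ to the homotopy equivalence shows that $T_\beta\otimes_\CO\widehat\CO$ is exact in positive degrees. By faithful flatness, so is $T_\beta$, and $H_0(T_\beta)=\CO/\CI$. Its structure constants are given by the same polynomials as those of $T$.
\end{proof}

\subsection{A Noetherian ring over which no finite construction exists}

Let $\K$ be any field. Take indeterminates $a_0,a_1,\dots$ and put
\[
k=\K(a_0,a_1,\dots),\qquad k_m=\K(a_0,\dots,a_{m-1}),\qquad\alpha=\sum_{i\geq0}a_it^i\in k[[t]].
\]
Define rings $V,B,\Lambda$ and their respective quotients $D,W,\Gamma$ by
\begin{align*}
V&=k[[t]][\sigma,\tau]/(\sigma,\tau)^2,& D&=V/(\sigma-\alpha\tau),\\
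B&=V[e,\varepsilon]/(e^2,\varepsilon^2),& W&=B/(\sigma-\alpha\tau,\ e-t\varepsilon)=D\oplus D\varepsilon,\\
\Lambda&=B\oplus W\omega\quad\text{with }\omega^2=0,&\Gamma&=\Lambda/(\omega,\varepsilon)=V[e]/(e^2).
\end{align*}
All six are local and free of finite rank over $k[[t]]$. The ring $\Lambda_t=\Lambda[1/t]$ is Artinian local with residue field $k((t))$. In it, the annihilator of $e$ is $e\Lambda_t$. Let $\Gamma_m\subset\Gamma$ be the subring defined like $\Gamma$, with $k_m$ in place of $k$.

We first show that the resolution of $\Lambda/e\Lambda$ detects the coefficients of $\alpha$ one after another. We then find a ring with completion $\Lambda$, each element of which involves only finitely many $a_i$ once mapped to $\Gamma$.

\begin{lemma}\label{lem:tor}
For $n\geq1$, the $V$-module $\Tor^\Lambda_{n+1}(\Lambda/e\Lambda,\Gamma)$ has $V/(\sigma-\alpha\tau,\,t^n)$ as a direct summand.
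\end{lemma}

\begin{proof}
Give weight $0$ to $B$ and weight $1$ to $W\omega$. We compute the part of $\Tor$ of weight one. Let $K$ be the complex $\cdots\xrightarrow{e}\Lambda\xrightarrow{e}\Lambda$ in non-negative degrees, and let $K'$ be the subcomplex with
\[
K'_0=0,\qquad K'_1=D\varepsilon\omega,\qquad K'_i=W\omega\quad(i\geq2).
\]
In weight zero, $K/K'$ resolves $B/eB$. In weight one it is the map $e\colon W/D\varepsilon\to W$, which is injective because $t$ is regular on $D$. So $K/K'\to\Lambda/e\Lambda$ is a quasi-isomorphism.

Let $L$ be a graded free resolution of $\Gamma$ over $\Lambda$, with generators of non-negative weights. The homology of $K\otimes_\Lambda L$ is that of $K\otimes_\Lambda\Gamma$, and lies in weight zero. By the long exact sequence, the weight one part of $\Tor_{n+1}$ is that of $H_n(K'\otimes_\Lambda L)$. This is $H_n(K'\otimes_BL^0)$, where $L^0$ is the weight zero part of $L$. Now $L^0$ is a free resolution of $B/\varepsilon B$ over $B$, so we may replace it by $\cdots\xrightarrow{\varepsilon}B\xrightarrow{\varepsilon}B$.

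The total complex is then a direct sum of copies $Df_{ij}$ ($i\geq2$, $j\geq0$) and $Dg_{ij}$ ($i\geq1$, $j\geq0$) of $D$. They lie in degree $i+j$ and correspond to $\omega$ and $\varepsilon\omega$, respectively. The differential is
\[
f_{ij}\mapsto t\,g_{i-1,j}+(-1)^ig_{i,j-1},\qquad g_{ij}\mapsto0,
\]
where $g_{i,-1}=0$. From degree $n+1$ to degree $n$, it is given by a bidiagonal $n\times n$ matrix with $t$ on the diagonal and $\pm1$ next to it. Such a matrix is injective on $D^n$ and has cokernel $D/t^nD$. Hence $H_n=D/t^nD$.
\end{proof}

\begin{lemma}\label{lem:ring}
There is a Noetherian local $\K$-subalgebra $R\subset\Lambda$, containing $e$ and with completion $\Lambda$, whose image in $\Gamma$ lies in $\bigcup_m\Gamma_m$.
\end{lemma}

\begin{proof}
Choose power series $z_1,\dots,z_4$ over the prime field such that $t,z_1,\dots,z_4$ are algebraically independent over that field. They exist by cardinality. They remain independent over $k$, as one sees by expanding a relation in a basis of $k$ over the prime field. Put
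\[
x_1=z_1+\sigma,\qquad x_2=z_2+\tau,\qquad x_3=z_3+\varepsilon,\qquad x_4=z_4+\omega .
\]
A non-zero polynomial over $k$ in $t,x_1,\dots,x_4$ has non-zero residue in $k((t))$, so it is a unit of $\Lambda_t$. Thus $\Lambda_t$ contains the field $\mathbb L=k(t,x_1,\dots,x_4)$. Define
\[
Q=\mathbb L\oplus\mathbb Le\subset\Lambda_t,\qquad R=Q\cap\Lambda .
\]
Then $R[1/t]=Q$. An element of $R$ which is a unit of $\Lambda$ is not nilpotent, so it is a unit of $Q$, and hence of $R$. Therefore $R$ has a unique maximal ideal.

Modulo $t^n$, each $z_i$ is a polynomial in $t$, so $k[t,x_1,\dots,x_4,e]\subset R$ maps onto $\Lambda/t^n\Lambda$. Also $R\cap t^n\Lambda=t^nR$, since $t$ is invertible in $Q$. Consequently
\begin{equation}\label{eq:dense}
R/t^nR=\Lambda/t^n\Lambda\quad\text{for all }n,\qquad\qquad\Lambda_t=Q+\Lambda .
\end{equation}

By a theorem of Cohen, $R$ is Noetherian if its prime ideals are finitely generated. There are two of them. The maximal ideal is finitely generated because $R/tR$ is Artinian. The other is $\fp=R\cap\mathbb Le$. Observe that $\Lambda\cap e\Lambda_t=eB\oplus D\varepsilon\omega$, so $t\fp\subset e\Lambda$. Let $fe\in\fp$ with $f\in\mathbb L$, and write $tfe=\lambda e$ with $\lambda\in\Lambda$. Then $tf-\lambda$ annihilates $e$, so it lies in $e\Lambda_t=eQ+e\Lambda$. Hence $tf-eq\in\Lambda\cap Q=R$ for some $q\in Q$, and $tfe=(tf-eq)e\in eR$. This shows that $t\fp\subset eR\subset\fp$. As $\fp/t\fp$ embeds in the Artinian ring $R/tR$, the ideal $\fp$ is finitely generated. So $R$ is Noetherian, and its completion is $\Lambda$ by \eqref{eq:dense}.

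Finally, each element of $R$ has the form $(f+ge)/q$ with $f,g,q\in k_m[t,x_1,\dots,x_4]$ for some $m$, and $q\neq0$. The images of $f,g,q$ lie in $\Gamma_m$, and that of $q$ is a unit of $\Gamma_m[1/t]$. The image of the element therefore lies in $\Gamma\cap\Gamma_m[1/t]=\Gamma_m$.
\end{proof}

\begin{theorem}\label{thm:counter}
For every field $\K$ there exist a one-dimensional Noetherian henselian Cohen-Macaulay local $\K$-algebra $\CO$ and an element $e\in\CO$ with the following property. No free resolution of $\CO/e\CO$ has all its matrix entries in a finitely generated $\K$-subalgebra of $\CO$, nor in a localization of such a subalgebra inside $\CO$.

In particular, $\CO/e\CO$ has no finitely determined Koszul-Tate resolution.
\end{theorem}

\begin{proof}
Let $\CO$ be the henselization of $R$. Its completion is $\Lambda$, so it is Cohen-Macaulay of dimension one. The ring $\bigcup_m\Gamma_m$ is henselian, being an increasing union of complete local rings. By the universal property of henselization, it contains the image of $\CO\to\Lambda\to\Gamma$. Hence each subalgebra as in the statement maps into some $\Gamma_m$.

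Suppose that the entries of a free resolution $L$ of $\CO/e\CO$ map into $\Gamma_m$. Since $\Lambda$ is flat over $\CO$,
\[
M:=H_{m+2}(L\otimes_\CO\Gamma)=\Tor^\Lambda_{m+2}(\Lambda/e\Lambda,\Gamma),
\]
which is a finitely generated $V$-module. For $j\geq m$, let $\gamma_j$ be the $\K$-automorphism of $k$ which exchanges $a_m$ and $a_j$ and fixes the other $a_i$. It acts coefficientwise on $V$ and $\Gamma$, and it fixes the matrices of $L\otimes_\CO\Gamma$. It therefore induces a $\gamma_j$-semilinear bijection of $M$. By Lemma \ref{lem:tor}, each of the modules
\[
M_j=V/(\sigma-\gamma_j(\alpha)\tau,\ t^{m+1}),\qquad j\geq m,
\]
is then a direct summand of $M$. They are cyclic, hence indecomposable. They are pairwise non-isomorphic: for $i\neq j$, the element $\sigma-\gamma_i(\alpha)\tau$ kills $M_i$, but acts on $M_j\cong k[t,\tau]/(t^{m+1},\tau^2)$ as $(a_j-a_i)t^m\tau\neq0$. This contradicts the Krull-Schmidt theorem for finitely generated modules over the complete local ring $V$.

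The last assertion follows because the matrix entries of a Koszul-Tate resolution are integer combinations of its structure constants.
\end{proof}

\subsection{Concluding remarks}

Theorem \ref{thm:counter} rules out every procedure which solves finitely many linear problems with finite matrices and afterwards uses only ring operations, scalars from $\K$ and inverses of units. Dimension one is the smallest possible, since Artinian rings are quotients of regular rings. The theorem also shows that the hypothesis on formal fibres cannot be removed from Proposition \ref{prop:hensel}. We do not know whether the henselian hypothesis can be removed for excellent rings.

\appendix

\section{Passing to minimal resolutions}\label{app}

\noindent
Here $(\CO,\fm,k)$ is local. The first lemma is standard, compare \cite[\S7.2]{Avr}. We include a proof which is valid in every characteristic.

\begin{lemma}\label{lem:retract}
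Let $S(X)$ and $S(Y)$ be Koszul-Tate resolutions of $\CO/\CI$, with $S(X)$ minimal and each $X_n$ finite. Then $\#Y_n\geq\#X_n$ for all $n$. If equality holds for all $n$, the two resolutions are isomorphic.
\end{lemma}

\begin{proof}
By exactness, one constructs morphisms of differential $\CO$-algebras $S(X)\to S(Y)\to S(X)$, one generator at a time. Their composite $\phi$ is a quasi-isomorphism. Suppose that it restricts to an automorphism of $S(X_{<n})$, which is true for $n=1$. It then induces an automorphism of $H=H_n(S(X)/S(X_{<n}))$. By minimality and since $\CI\subset\fm$, we have $H\otimes k=kX_n$. So the linear part of $\phi$ is invertible in degree $n$, and $\phi$ restricts to an automorphism of $S(X_{\leq n})$.

Thus the composite $kX_n\to kY_n\to kX_n$ of the linear parts is bijective for all $n$. If the cardinalities agree, $S(X)\to S(Y)$ has invertible linear part and is an isomorphism.
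\end{proof}

\begin{proposition}\label{prop:minimal}
If some Koszul-Tate resolution of $\CO/\CI$ is finitely determined by $c$, then so is a minimal one.
\end{proposition}

\begin{proof}
Let $A\subset\CO$ be the localization of $\Z[c]$ at $\fm\cap\Z[c]$, and write the given resolution as $T\otimes_A\CO$. We construct morphisms of differential algebras $f\colon M^n=S_A(X_{\leq n})\to T$ whose cones
\[
Z^n_j=M^n_{j-1}\oplus T_j,\qquad\partial(\xi,\eta)=(\delta\xi,\ f\xi-\delta\eta),
\]
are exact in degrees at most $n$. We start with $M^0=A$.

Given $M^n$, use Gaussian elimination with invertible pivots to split contractible summands off $Z^n$, until the differentials out of degrees at most $n+2$ have entries in $\fm$. By Nakayama's lemma, what remains vanishes in degrees at most $n$. Its basis in degree $n+1$ therefore consists of cycles $(\xi_i,\eta_i)$ which minimally generate $H_{n+1}(Z^n)$. Adjoin generators $x_i$ of degree $n+1$, with $\delta x_i=\xi_i$ and $fx_i=\eta_i$. The cone is unchanged in degrees at most $n+1$, and $\partial(x_i,0)=(\xi_i,\eta_i)$. So $Z^{n+1}$ is exact in degrees at most $n+1$.

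In the limit, the cone is an exact complex of free modules, bounded below. It stays exact over $\CO$, so $S_\CO(X)$ is a Koszul-Tate resolution. For minimality, let $x$ have degree $n+2$, and write $\delta x=\sum\lambda_ix_i+g$ with $g\in M^n$. Since $\delta^2x=0$ and $f\delta x=\delta fx$, we have $\sum\lambda_i(\xi_i,\eta_i)=-\partial(g,fx)$ in $Z^n$. Hence all $\lambda_i$ lie in $\fm$.

Rescaling the generators by units, in order of increasing degree, moves the structure constants into $\Z[c]$. The only test used is whether an integer polynomial in $c$ vanishes in $k$. This is membership in one fixed ideal of a polynomial ring over $\Z$. It is decidable by Gr\"obner bases, once a finite set of generators of that ideal is built into the algorithm.
\end{proof}

Unlike Construction \ref{con}, this last procedure computes ranks over the residue field in every degree.

\begin{thebibliography}{BCLP25}

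\bibitem[Ani86]{Anick} D.~J. Anick, \emph{On the homology of associative algebras}, Trans. Amer. Math. Soc. 296 (1986), 641--659.

\bibitem[Avr86]{AvrGolod} L.~L. Avramov, \emph{Golod homomorphisms}, in: Algebra, algebraic topology and their interactions, Lecture Notes in Math. 1183, Springer, 1986, 59--78.

\bibitem[Avr98]{Avr} L.~L. Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem[BCLP25]{BCLP} B. Briggs, J.~C. Cameron, J.~C. Letz and J. Pollitz, \emph{Koszul homomorphisms and universal resolutions in local algebra}, Forum Math. Sigma 13 (2025), e63.

\bibitem[Bur15]{Burke} J. Burke, \emph{Higher homotopies and Golod rings}, arXiv:1508.03782.

\bibitem[FR70]{FR} D. Ferrand and M. Raynaud, \emph{Fibres formelles d'un anneau local noeth\'erien}, Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970), 295--311.

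\bibitem[Hal50]{Hall} M. Hall, \emph{A basis for free Lie rings and higher commutators in free groups}, Proc. Amer. Math. Soc. 1 (1950), 575--581.

\bibitem[HL25]{HL} A. Hancharuk and R. Louis, \emph{On construction of differential $\Z$-graded varieties}, arXiv:2512.23148.

\bibitem[HLS24]{HLS} A. Hancharuk, C. Laurent-Gengoux and T. Strobl, \emph{Koszul-Tate resolutions and decorated trees}, arXiv:2406.03955.

\bibitem[IMP26]{IMP} N. Ilten, F. Meazzini and A. Petracci, \emph{Higher cotangent cohomology for Stanley-Reisner rings}, arXiv:2606.16829.

\bibitem[Iye97]{Iyengar} S. Iyengar, \emph{Free resolutions and change of rings}, J. Algebra 190 (1997), 195--213.

\bibitem[Pop86]{Popescu} D. Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. 104 (1986), 85--115.

\bibitem[Qui69]{Quillen} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. (2) 90 (1969), 205--295.

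\bibitem[Sha69]{Shamash} J. Shamash, \emph{The Poincar\'e series of a local ring}, J. Algebra 12 (1969), 453--470.

\bibitem[Sk\"o06]{Sko} E. Sk\"oldberg, \emph{Morse theory from an algebraic viewpoint}, Trans. Amer. Math. Soc. 358 (2006), 115--129.

\bibitem[Tat57]{Tate} J. Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. 1 (1957), 14--27.

\end{thebibliography}

\end{document}
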